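# Predicting the Mpemba Effect in the Ising Chain in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markovian Mpemba Effect is decided by the overlap $a_2(T)$ of a thermal state with the slowest relaxation mode. For an Ising chain of $N$ spins, this mode has $2^N$ components. Machine learning has been used to avoid calculating it, but with no guarantee of accuracy. We prove that $a_2(T)$ can be calculated to accuracy $\delta$, for all initial temperatures at once, in time polynomial in $N$ and $1/\delta$. This holds for any fixed nonzero coupling, field and bath temperature. The proof shows that the slowest mode is uniformly close to a sum of observables of range $O(\log(N/\delta))$, and that its rate is separated from the competing rates by an inverse power of $N$. Additionally, $a_2$ vanishes identically for antiferromagnetic chains of even length, on which learning methods were reported to fail. Finally, the Strong Inverse Mpemba Effect occurs in the ferromagnetic chain at every bath temperature, contrary to an earlier neural network prediction.

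## I. Introduction

### A. Mpemba Effect

In the Mpemba Effect, a system prepared far from the temperature of a bath overtakes a copy that was prepared closer to it [1]. Lu and Raz [2] formulated the effect for Markovian dynamics, where it follows from a non-monotonic temperature dependence of a single coefficient, $|a_2|$. Klich *et al.* [3] identified the strong effect, in which this coefficient vanishes.

The criterion is simple, but evaluating it requires an eigenvector of an exponentially large matrix. Amorim *et al.* [4] therefore trained decision trees, neural networks and regression models to predict the effect in the Ising chain with fixed endpoints. For odd $N\le15$, their best method reached a positive accuracy of 91%. Its accuracy fell under extrapolation in $N$, and no method succeeded for even $N$. For the same model, we give a predictor that runs in polynomial time and has a proven error bound at every $N$.

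Sec. I B discusses related work and Sec. II sets out the formalism. Sec. III states three properties of the slowest mode, which are proved in the appendices. Sec. IV describes the prediction method. The main results are proved and discussed in Sec. V, and Sec. VI concludes.

### B. Applications and Impact

Control of the slowest mode allows faster heating [5] and better heat engines [6], and several ways of predicting it have appeared since Ref. [4]. Refs. [7,8] replace the slow mode of an antiferromagnet by an equilibrium susceptibility. Ref. [9] replaces it by a low-order moment, which is exact for Ornstein–Uhlenbeck processes and approximate for mean-field models. These rules come with no error bound for short-range chains. Our method retains their idea of an equilibrium observable, but constructs one that is provably accurate. Refs. [10] give conditions and design protocols in terms of individual energy levels, of which the chain has $2^N$.

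Ohga, Hayakawa and Ito [11] proved that ferromagnets in strong fields have no Mpemba Effect in the energy. They also found a direct effect numerically in a six-spin ring in a weak field. Ref. [12] uses the vanishing, by symmetry, of the overlap with a staggered mode.

The closest algorithmic result is that of Arad *et al.* [13], which finds a polynomial number of low-energy states of a one-dimensional Hamiltonian in quasi-polynomial time. Its error is measured in the Hilbert space norm. By itself, such a bound controls $a_2$ only up to a factor exponential in $N$. We obtain polynomial time and an error bound for every configuration.

Several ideas used below have precedents. Quasi-local excitations are known for high-temperature Ising dynamics [14] and for isolated bands of quantum systems [15]. Nacu [16] showed that a ferromagnet has an increasing slowest mode. App. A is a discrete analogue of the Helffer–Sjöstrand representation [17]. Our use of a logarithmic Sobolev inequality to change norms follows Ref. [18].

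## II. The Markovian Mpemba Effect Formalism

The chain has $N\ge2$ spins $s_x=\pm1$, fixed endpoints $s_0=s_{N+1}=1$, and energy

$$E(s)=-J\sum_{x=0}^{N}s_xs_{x+1}-h\sum_{x=1}^Ns_x,\qquad J\neq0 .$$

Let $\pi_T$ be the Boltzmann distribution at temperature $T=1/\beta$, and let $\pi=\pi_{T_b}$ be that of the bath. We write $\pi(g)$ for an average, $\|g\|_2^2=\pi(g^2)$, and $\|g\|_\infty=\max|g|$.

Spin $x$ flips at rate $r_x(s)=w(\beta_b[E(s^x)-E(s)])$, where $s^x$ is the flipped configuration. The function $w$ is positive, continuous and strictly decreasing, with $w(u)=e^{-u}w(-u)$. This includes the choice $w(u)=e^{-u/2}$ of Ref. [4] and the Glauber rate $1/(1+e^u)$. Observables evolve by $P_t=e^{tL}$, where

$$Lg(s)=\sum_x r_x(s)\,[g(s^x)-g(s)]$$

is the transpose of the rate matrix and is self-adjoint in $L^2(\pi)$. We call the eigenvalues of $-L$ rates. Let $\gamma$ be the smallest positive rate and $f$ its eigenfunction, with $\|f\|_2=1$. Then

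$$a_2(T)=\pi_T(f).$$

The distance $D(T;t)$ is the Kullback–Leibler divergence from $\pi$ at time $t$ after a start from $\pi_T$. Since $\partial_\beta D(T;0)=(\beta-\beta_b)\mathrm{Var}_T(E)$, the initial distance grows as $T$ moves away from $T_b$. For $T_1$ between $T_0$ and $T_b$, the Mpemba Effect therefore occurs if [2]

$$|a_2(T_0)|<|a_2(T_1)| .\tag{1}$$

This is the criterion predicted in Ref. [4]. The effect is inverse if $T_0<T_b$ and strong if $a_2(T_0)=0$. The sign and normalization of $f$ do not affect Eq. (1).

Set $\sigma_x=s_x$ for $J>0$ and $\sigma_x=(-1)^xs_x$ for $J<0$. The rate at which $\sigma_x$ flips up then increases strictly with each neighbor, and the rate at which it flips down decreases strictly. Define $M=\sum_x\sigma_x$ and $\nabla_xg=g|_{\sigma_x=1}-g|_{\sigma_x=-1}$.

A function is *even* or *odd* according to its behavior under the reflection $s_x\to s_{N+1-x}$, which preserves $L$ and every $\pi_T$. The chain is *frustrated* if $J<0$ and $N$ is even, and *unfrustrated* otherwise.

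Throughout, $C$ and $c$ denote large and small positive constants that may change from line to line. They depend only on $J/T_b$, $h/T_b$ and $w$. All flip rates lie in $[c,C]$.

We use the logarithmic Sobolev inequality for one-dimensional systems with finite-range interactions [19]. At any positive temperature, uniformly in $N$ and in the boundary spins,

$$\pi\big(g^2\log (g^2/\|g\|_2^2)\big)\le C\sum_x\|\nabla_xg\|_2^2 .$$

It implies the Poincaré inequality $\mathrm{Var}_\pi(g)\le C\sum_x\|\nabla_xg\|_2^2$, so $\gamma\ge c$. The trial function $\sigma_1$ gives $\gamma\le C$.

It also implies hypercontractivity: $\|P_tg\|_q\le\|g\|_2$ for $q=1+e^{ct}$ [20]. Since $\min\pi\ge e^{-CN}$, we have $\|g\|_\infty\le e^{CN/q}\|g\|_q$. Hence

$$\|P_{t_0}g\|_\infty\le C\|g\|_2\qquad\text{for some } t_0\le C\log N .\tag{2}$$

Define $M_t=e^{\gamma t}P_t(M-\pi(M))$. By Eq. (2), for all $t\geq0$ and every normalized eigenfunction $g$ with rate at most $C$,

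$$\|M_t\|_\infty\le N^C,\qquad \|g\|_\infty\le N^C.\tag{3}$$

## III. Structure of the Slowest Mode

**Proposition 1 (symmetry).** *The rate $\gamma$ is simple, and $f$ can be chosen strictly increasing in every $\sigma_x$. This $f$ is even for unfrustrated chains and odd for frustrated chains.*

**Proposition 2 (locality).** *Let $g$ be a normalized eigenfunction with rate at most $3\gamma/2$, or let $g=M_t$ for any $t\ge0$. For $x\neq y$,*

$$\|\nabla_x\nabla_yg\|_\infty\le N^Ce^{-c|x-y|}.$$

The physical reason is that a joint influence of two distant spins requires two independent disturbances to survive. This costs a rate $2\gamma$, which exceeds the rate of the mode.

**Proposition 3 (separation).** *For an unfrustrated chain, let $\gamma+\Delta$ be the next rate above $\gamma$ among even functions. Then $\Delta\ge N^{-C}$.*

Restricting to even functions avoids the near degeneracy that would arise from modes bound to the two ends. The three propositions are proved in Apps. A, B and C.

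## IV. Prediction Method

### A. Local Expansion

For $k\ge1$ and $\pi(g)=0$, define

$$\mathcal T_kg=\sum_{x=1}^N\Big(\pi[g\mid s_{x-k},\dots,s_x]-\pi[g\mid s_{x-k},\dots,s_{x-1}]\Big),$$

omitting indices below 1. Each term involves at most $k+1$ consecutive spins.

**Lemma 4.** $\ \|\mathcal T_kg\|_\infty\le Ne^{Ck}\|g\|_2\ $ *and* $\ \|f-\mathcal T_kf\|_\infty\le N^Ce^{-ck}$.

*Proof.* Every pattern on $k+1$ sites has probability at least $e^{-Ck}$, which gives the first bound.

For the second, write $f=\sum_xG_xf$, where

$$G_xg=\pi[g\mid s_1,\dots,s_x]-\pi[g\mid s_1,\dots,s_{x-1}].$$

Under $\pi$ the spins form a Markov chain in $x$. Thus the $x$th term of $\mathcal T_kf$ equals $\pi[G_xf\mid s_{x-k},\dots,s_x]$. The Markov property also gives $\nabla_yG_xf=G_x\nabla_yf$ for $y<x-k$.

The operator $G_x$ is a difference of two averages over the spins at sites $z\ge x$. By Proposition 2,

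$$\|\nabla_yG_xf\|_\infty\le\sum_{z\ge x}\|\nabla_z\nabla_yf\|_\infty\le N^Ce^{-ck}.$$

Summing over $y<x-k$ bounds the difference between $G_xf$ and its conditional average. Summing over $x$ completes the proof. ∎

### B. Algorithm

Let $\mathcal V_\ell$ be the space of even, mean-zero functions that are sums of functions of $\ell+1$ consecutive spins. It has a basis of at most $N2^\ell$ elements. These are the symmetrized and centered monomials $s_S=\prod_{x\in S}s_x$, where $S$ is nonempty and has diameter at most $\ell$.

For a frustrated chain the algorithm returns $F=0$. Otherwise it takes three steps.

1. Calculate $\mathrm{Cov}_\pi(s_S,s_{S'})$ and $-\pi(s_SLs_{S'})=2\sum_{x\in S\cap S'}\pi(r_xs_Ss_{S'})$ with $2\times2$ transfer matrices.
2. Solve the resulting generalized eigenvalue problem for a normalized $\tilde f\in\mathcal V_\ell$ that minimizes $-\pi(\tilde fL\tilde f)$.
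3. Return $F=\mathcal T_k\tilde f$ as a list of $N$ local tables, again using transfer matrices.

The prediction for $a_2(T)$ is the equilibrium average $\pi_T(F)$. Step 3 uses a range $k$ shorter than $\ell$. Its purpose is to convert an error in the bath norm into an error that is valid far from the bath temperature.

## V. Results and Discussion

### A. Prediction for Any $N$

**Theorem 5.** *Fix $J\ne0$, $h$ and $T_b>0$. Given $N\ge2$ and $0<\delta<1$, the algorithm, with suitable $k,\ell\le C\log(N/\delta)$, runs in deterministic time $(N/\delta)^C$. For one choice of the sign of $f$, its output satisfies*

$$\sup_{T>0}\,|\pi_T(F)-a_2(T)|\le\delta .$$

*For unfrustrated chains, $\|F-f\|_\infty\le\delta$. Each evaluation of $\pi_T(F)$ takes $(N/\delta)^C$ arithmetic operations.*

As usual, we assume that the fixed Boltzmann weights and flip rates can be evaluated to $b$ bits in time polynomial in $b$.

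*Proof.* For a frustrated chain, $f$ is odd and $\pi_T$ is reflection invariant, so $a_2\equiv0$. Assume from now on that the chain is unfrustrated.

By Lemma 4, the even part of $\mathcal T_\ell f$ is an element of $\mathcal V_\ell$ within $\varepsilon=N^Ce^{-c\ell}$ of $f$. Take $\ell$ large enough that $\varepsilon\le1/2$. Since $(L+\gamma)f=0$ and $\|L\|\le CN$, this element has Rayleigh quotient at most $\gamma+CN\varepsilon^2$. The same bound holds for $\tilde f$, even if Step 2 is solved only to accuracy $\varepsilon^2$.

The component of $\tilde f$ orthogonal to $f$ is even and has mean zero. Its squared norm is therefore at most $CN\varepsilon^2/\Delta$. By Proposition 3, for one sign of $f$,

$$\|\tilde f-f\|_2\le N^Ce^{-c\ell}.$$

Both parts of Lemma 4 now give

$$\|F-f\|_\infty\le\|\mathcal T_k(\tilde f-f)\|_\infty+\|\mathcal T_kf-f\|_\infty\le N^C\big(e^{Ck-c\ell}+e^{-ck}\big).$$

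Choose $k$ to be a large multiple of $\log(N/\delta)$, and then $\ell$ to be a large multiple of $k$. The right side is then at most $\delta$. Averaging over $\pi_T$ gives the error bound.

The matrices have dimension at most $N2^\ell\le(N/\delta)^C$, and each entry takes polynomially many operations. The monomials are orthonormal under the uniform distribution, so the covariance matrix has smallest eigenvalue at least $2^N\min\pi\ge e^{-CN}$. Polynomially many bits of precision therefore suffice in all three steps. Finally, $\pi_T(F)$ requires at most $N2^{k+1}$ window probabilities, each given by a product of transfer matrices. ∎

Theorem 5 gives a classifier that makes no errors. It reports that Eq. (1) holds if $|\pi_{T_1}(F)|-|\pi_{T_0}(F)|>2\delta$, and that it fails if this difference is below $-2\delta$. Otherwise it halves $\delta$ and repeats. Whenever the two sides of Eq. (1) differ by $m>0$, it stops in time polynomial in $N$ and $1/m$.

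The method can also search over temperatures. By Eq. (3), $|\partial_\beta a_2|=|\mathrm{Cov}_T(f,E)|\le N^C$. On a bounded range of $\beta$, a grid of polynomial size therefore finds the largest difference in Eq. (1) to within $O(\delta)$.

### B. Time of the Crossing

Eq. (1) concerns the limit $t\to\infty$, and by itself would allow an exponentially late crossing. Proposition 3 excludes this.

**Corollary 6.** *If $|a_2(T_1)|-|a_2(T_0)|\ge\delta$ with $0<\delta<1$, then $D(T_0;t)<D(T_1;t)$ for all $t\ge N^C\log(2/\delta)$.*

*Proof.* The hypothesis forces the chain to be unfrustrated. Let $1+\rho_t$ be the density with respect to $\pi$ at time $t$, starting from $\pi_T$. The adjoint of Eq. (2) gives $\|\rho_{t_0}\|_2\le C$. A second use of Eq. (2) gives $\|\rho_t\|_\infty\le N^Ce^{-\gamma t}$ for $t\ge2t_0$.

Since $\rho_t$ is even, $e^{2\gamma t}\|\rho_t\|_2^2=a_2(T)^2+O(N^Ce^{-2\Delta t})$. Once $\|\rho_t\|_\infty\le1/2$, we also have $D=\frac12\|\rho_t\|_2^2\,[1+O(\|\rho_t\|_\infty)]$. Thus

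$$2e^{2\gamma t}D(T;t)=a_2(T)^2+O\big(N^Ce^{-2\Delta t}+N^Ce^{-\gamma t}\big).$$

The two values of $a_2^2$ differ by at least $\delta^2$, and $\Delta\ge N^{-C}$. ∎

### C. Even Chains

Ref. [4] regarded its failure for even $N$ and $J<0$ as a limitation of the learning methods. Proposition 1 shows that $a_2(T)$ is exactly zero for these chains, for all $h$, $T$ and $T_b$. A nonzero numerical value of this coefficient is therefore an error of the calculation, and Eq. (1) never holds.

A crossing may still occur through the slowest even mode. Suppose that its rate is at most $3\gamma/2$ and lies a distance $\Delta'$ below the next even rate. The proofs of Lemma 4 and Theorem 5 then apply to that mode, and Steps 1–3 give its overlap in time polynomial in $N$, $1/\delta$ and $1/\Delta'$. We have not proved this bound on the rate, or a lower bound on $\Delta'$.

### D. The Strong Mpemba Effect

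The networks of Ref. [4] predicted no effect for $J>0$, and this was reported as a correct extrapolation. It does not hold in this model.

**Theorem 7.** *Let $J>0$ and $N\ge3$, and let $T_0\ne T_b$ be any two positive temperatures. There is a field $h\in[-2J,2J]$ for which $a_2(T_0)=0$ and the zeros of $a_2$ are isolated. The Strong Mpemba Effect therefore occurs at $T_0$.*

*Proof.* By Proposition 1, the normalized increasing mode $f$ depends continuously on $h$. Up to a positive factor,

$$a_2(T_0)=\mathrm{Cov}_\pi\big(f,e^{-(\beta_0-\beta_b)E}\big).$$

The energy is non-increasing in every spin at $h=2J$, and non-decreasing at $h=-2J$. The FKG inequality [21] states that increasing functions have nonnegative covariance in a ferromagnet. Hence $a_2(T_0)$ is nonnegative at one of these fields and nonpositive at the other, and it vanishes at some $h\in[-2J,2J]$.

Suppose that the zeros of $a_2$ are not isolated at this field. By analyticity in $\beta$, the sum of $f$ over each energy level is then zero. A configuration with $n$ down spins in $j$ blocks has energy $4Jj+2hn$ relative to the all-up state.

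If $h\ne-2J/N$, the ground state is unique and is either all up or all down. Since $f$ is strictly increasing with mean zero, it does not vanish there. This is a contradiction.

If $h=-2J/N$, the energy is $4J(j-n/N)$. The level $4J/N$ consists of the two configurations with a single block of $N-1$ down spins. They are mirror images, so $f$ vanishes on both. The level $4J(1-1/N)$ consists of the configurations with one down spin. For $N\ge3$, each of these lies strictly above one of the previous two in the spin order. The sum of $f$ over this level is therefore positive, which is again a contradiction. ∎

With $T_b=30$, $1\le T_0<30$ and $0<J\le5$, these examples lie within the ranges of field and temperature used in Ref. [4]. Since Eq. (1) is a strict inequality, it continues to hold on an open set of parameters around each example.

## VI. Conclusion

The Mpemba coefficient of the Ising chain can be predicted with a guaranteed error in polynomial time, at any length and any fixed bath temperature. It is approximated, uniformly in the initial temperature, by the equilibrium average of a single sum of local observables. The same analysis bounds the crossing time, accounts for the difficulty with even chains, and establishes the strong inverse effect in the ferromagnet.

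The results have limitations. The exponent $C$ depends on the parameters and has not been estimated. We report no numerical tests and claim no practical advantage over direct diagonalization for small $N$. We have treated fixed endpoints only, and not the coarse-grained ring also studied in Ref. [4]. Natural extensions are an unconditional result for the slowest even mode of frustrated chains and a treatment of higher dimensions.

## Appendix A: Dynamics of the Gradient

An *edge* $e=(x,\sigma)$ is a pair of configurations that differ only at $x$. Its weight $Q(e)=\pi(\sigma)r_x(\sigma)$ is the same at both ends. For functions on edges, set $\langle\theta,\theta'\rangle=\sum_eQ\theta\theta'$ and $\theta_x=\theta(x,\cdot)$. The corresponding norm satisfies $c\|\theta\|^2\le\sum_x\|\theta_x\|_2^2\le C\|\theta\|^2$.

The gradient $(\nabla g)(x,\sigma)=\nabla_xg(\sigma)$ has adjoint

$$\nabla^*\theta(\sigma)=\sum_x\sigma_xr_x(\sigma)\theta(x,\sigma),$$

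and $-L=\nabla^*\nabla$.

A *face* is obtained by freezing all spins except $\sigma_x$ and $\sigma_y$. Label its corners $00,10,01,11$, with $1$ meaning up and the first digit referring to $x$. Its edges are $a=\{00,10\}$, $a'=\{01,11\}$, $b=\{00,01\}$ and $b'=\{10,11\}$. Set

$$\operatorname{curl}\theta=\theta(a)+\theta(b')-\theta(a')-\theta(b),\qquad \alpha_v=\pi(v)r_x(v)r_y(v)$$

for each corner $v$. The monotonicity of the rates gives

$$\alpha_{00}=Q(a)r_y(00)\le Q(a)r_y(10)=\alpha_{10},\qquad \alpha_{11}=Q(b')r_x(11)\le Q(b')r_x(10)=\alpha_{10}.$$

Exchanging $x$ and $y$ gives the same inequalities with $\alpha_{01}$ on the right. If $|x-y|>1$, all four are equalities. If $|x-y|=1$, all four hold with a margin of at least $c\pi(v)$.

Let $\omega$ be the midpoint between $\max(\alpha_{00},\alpha_{11})$ and $\min(\alpha_{10},\alpha_{01})$. Define a self-adjoint operator $A$ by

$$\langle\theta,A\theta\rangle=\|\nabla^*\theta\|_2^2+\sum_{\rm faces}\omega\,(\operatorname{curl}\theta)^2 .$$

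Gradients have zero curl, so $A\nabla=-\nabla L$.

On expanding the squares, the cross terms are $-2W_{ee'}\theta(e)\theta(e')$ for pairs of edges in a common face, with

$$W_{aa'}=W_{bb'}=\omega,\quad W_{ab}=\omega-\alpha_{00},\quad W_{a'b'}=\omega-\alpha_{11},\quad W_{ab'}=\alpha_{10}-\omega,\quad W_{a'b}=\alpha_{01}-\omega .$$

All of these are nonnegative. Therefore

$$A\theta(e)=V(e)\theta(e)+\sum_{e'}\frac{W_{ee'}}{Q(e)}\,[\theta(e)-\theta(e')]$$

describes a Markov jump process $X_t$ in a potential $V$. Viewing $x$ as the position of a marker, the process has the following moves.

- A spin $y$ with $|y-x|>1$ flips at its usual rate $r_y$.
- A spin adjacent to the marker flips at a rate in $[c,C]$.
- The marker hops, at a rate in $[c,C]$, to each edge at $x\pm1$ that shares an endpoint with $e$.

The potential $V(e)$ is the sum of $r_x$ at the two ends of $e$ minus the total hopping rate, so $|V|\le C$. The potential and the last two kinds of rates depend only on spins within distance 2 of $x$. Away from the ends, all of these quantities are invariant under a shift by two sites. Also $\|A\theta\|_\infty\le CN\|\theta\|_\infty$.

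*Proof of Proposition 1.* The jump process is irreducible. By the Perron–Frobenius theorem, the lowest eigenvalue of $A$ is simple and has a positive eigenvector $\psi$.

The space of gradients is invariant under $A$, so the orthogonal projection onto it commutes with $A$. The projection of $\psi$ is nonzero, because $\nabla M\equiv2$ has positive overlap with $\psi$. By simplicity, $\psi$ is itself a gradient.

On gradients, $A$ has the same spectrum and multiplicities as $-L$ on mean-zero functions. Hence $\gamma$ is simple, and we can take $\nabla f=\psi>0$.

The reflection maps $f$ to $\pm f$. It acts as $\sigma_x\to\sigma_{N+1-x}$ for unfrustrated chains and as $\sigma_x\to-\sigma_{N+1-x}$ for frustrated chains. The first map preserves increasing functions and the second makes them decreasing, which fixes the sign. ∎

## Appendix B: Locality of the Slowest Mode

Give each site a Poisson clock of rate $\Lambda=2\max r_x$, with an independent uniform mark $U\in[0,1]$ at each ring. Let $r_x^\pm$ be the current rates for flipping $\sigma_x$ up and down. At a ring, set $\sigma_x=1$ if $U<r_x^+/\Lambda$, set $\sigma_x=-1$ if $U>1-r_x^-/\Lambda$, and otherwise leave it unchanged.

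This defines an order-preserving random map $\Phi_t$ with $P_tg(\sigma)=\mathbb E\,g(\Phi_t\sigma)$. The map is constant as soon as it sends the two extreme configurations $\sigma\equiv\pm1$ to the same state. By Eq. (3),

$$\mathbb P(\Phi_t\text{ is not constant})\le\tfrac12[P_tM(+1)-P_tM(-1)]\le N^Ce^{-\gamma t}.\tag{B1}$$

*Proof of Proposition 2.* For $|x-y|<4$ the claim follows from Eq. (3). Otherwise, let $x<y$ and $n=\lfloor(y-x)/4\rfloor$. Let $\mathcal B$ be the event that some $n$ consecutive sites ring in order, in either direction, before time $t$. Then

$$\mathbb P(\mathcal B)\le2N(\Lambda t)^n/n! .$$

Outside $\mathcal B$, the effect of changing one initial spin stays at distance less than $n$ from that spin.

Construct $\Phi^{\rm L}_t$ by resampling all clocks and marks at sites beyond $x+2n$. Construct $\Phi^{\rm R}_t$ by independently resampling those at sites up to $x+2n$. These two maps are independent, and each has the law of $\Phi_t$. Outside $\mathcal B$, the map $\Phi_t$ agrees with $\Phi^{\rm L}_t$ at sites up to $x+n$, and with $\Phi^{\rm R}_t$ at sites from $x+3n$ onward.

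Consequently, outside $\mathcal B$, the map $\Phi_t$ does not depend on $\sigma_x$ if $\Phi_t^{\rm L}$ is constant. Likewise, it does not depend on $\sigma_y$ if $\Phi^{\rm R}_t$ is constant. In either case $\nabla_x\nabla_y(g\circ\Phi_t)=0$. Independence and Eq. (B1) give, for any $g$,

$$\|\nabla_x\nabla_yP_tg\|_\infty\le N^C\|g\|_\infty\Big[e^{-2\gamma t}+\frac{(\Lambda t)^n}{n!}\Big].\tag{B2}$$

Take $t_n=\nu n$, with the constant $\nu>0$ so small that $e\Lambda\nu\,e^{3\gamma\nu/2}\le e^{-1}$. Since $n!\ge(n/e)^n$, the bracket at $t=t_n$, multiplied by $e^{3\gamma t_n/2}$, is at most $e^{-\gamma\nu n/2}+e^{-n}$.

An eigenfunction with rate $\gamma'\le3\gamma/2$ satisfies $g=e^{\gamma't_n}P_{t_n}g$. For $t\ge t_n$ we have $M_t=e^{\gamma t_n}P_{t_n}M_{t-t_n}$. In both cases, Eqs. (3) and (B2) give the claim.

It remains to treat $M_t$ for $t<t_n$. Outside $\mathcal B$, no final spin depends on both $\sigma_x$ and $\sigma_y$, so $\nabla_x\nabla_y(M\circ\Phi_t)=0$. Thus

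$$\|\nabla_x\nabla_yM_t\|_\infty\le4Ne^{\gamma t_n}\mathbb P(\mathcal B)\le8N^2e^{-n}.\qquad∎$$

## Appendix C: Separation of the Rates

We prove Proposition 3. We have $\Delta>0$ by Proposition 1, and may assume $\Delta\le1$. Let $g$ be a normalized even eigenfunction with rate $\gamma+\Delta$, and set

$$\psi=\nabla f,\qquad\theta=\nabla g,\qquad B=A-\gamma+\Delta .$$

The vectors $\psi$ and $\theta$ are orthogonal and reflection invariant, and have norm at least $\sqrt\gamma$. They satisfy $B\psi=\Delta\psi$ and $B\theta=2\Delta\theta$. We show that a very small $\Delta$ would make them nearly parallel.

### 1. A Positive Reference Function

Define

$$\chi=\Delta B^{-1}1=\frac\Delta2\int_0^\infty e^{-\Delta t}\,\nabla M_t\,dt .$$

The matrix $B^{-1}$ has positive entries, so $\chi>0$. The function $\chi$ is reflection invariant and satisfies $B\chi=\Delta$. Eq. (3) and Proposition 2 give

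$$\chi\le N^C,\qquad \|\nabla_y\chi_x\|_\infty\le N^Ce^{-c|x-y|}.\tag{C1}$$

From $\psi=\Delta B^{-1}\psi$, $\theta=2\Delta B^{-1}\theta$ and Eq. (3), we also obtain

$$|\psi|,\ |\theta|\le N^C\chi .\tag{C2}$$

Let $v_x=\min\chi_x$ and $u_x=\max\chi_x$. We claim that

$$v_{x\pm1}\ge c\,v_x,\qquad u_x\le N^Cv_x^{\,c}.\tag{C3}$$

Since $B\chi\ge0$ and the potential is bounded, the Feynman–Kac formula gives

$$\chi(e)\ge (e^{-B}\chi)(e)\ge c\,\mathbb E_e\,\chi(X_1).$$

The marker is at a prescribed neighboring site at time 1 with probability at least $c$. This proves the first inequality.

For the second, start at the edge where $\chi_x$ is smallest, and let $\ell\ge0$ be an integer. With probability at least $e^{-C(\ell+1)}$, the marker does not hop and the spins within distance $\ell$ end in the pattern of the edge where $\chi_x$ is largest. By Eq. (C1),

$$u_x\le e^{C(\ell+1)}v_x+N^Ce^{-c\ell}.$$

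If $v_x<1$, take $\ell=\lfloor\log(1/v_x)/(2C)\rfloor$, with $C$ the constant in the first exponential. If $v_x\ge1$, use $u_x\le N^C$.

### 2. Rigidity on an Interval

Suppose that $v_x\ge\zeta$ on an interval $I$. We claim that for every edge function $\xi$ there is a number $\kappa$ with

$$\sum_{x\in I}\|\xi_x-\kappa\chi_x\|_2^2\le N^C\zeta^{-2}\langle\xi,B\xi\rangle .\tag{C4}$$

Write $\xi=\varphi\chi$. Expanding both sides verifies the identity

$$\langle\xi,B\xi\rangle=\sum_eQ\varphi^2\chi\,B\chi+\sum_{\{e,e'\}}W_{ee'}\chi(e)\chi(e')[\varphi(e)-\varphi(e')]^2 .$$

All terms are nonnegative. Keep only the flips and hops within $I$, and apply the Poincaré inequality to the flips. This gives

$$\langle\xi,B\xi\rangle\ge c\zeta^2\Big[\sum_{x\in I}\mathrm{Var}_\pi(\varphi_x)+\sum_{x,\,x+1\in I}\|\varphi_{x+1}-\varphi_x\|_2^2\Big].$$

The second sum controls the differences between the means $\pi(\varphi_x)$. Taking $\kappa$ to be one of these means, we obtain

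$$\sum_{x\in I}\|\varphi_x-\kappa\|_2^2\le CN^2\zeta^{-2}\langle\xi,B\xi\rangle.$$

Multiplication by $\chi^2\le N^C$ proves Eq. (C4).

### 3. Absence of Deep Valleys

Set $\zeta_i=N^{-b_i}$. The exponents $b_1<b_2<b_3<b_4$ will be chosen large, in that order, and independently of $N$. The constants $C$ and $c$ below do not depend on them. Assume for contradiction that $\Delta\le\zeta_4$.

Call a site *heavy* if $v_x\ge\zeta_1$. We claim that $v_z\ge\zeta_3$ whenever $z$ lies between two heavy sites $x_1<x_2\le(N+1)/2$. The idea is that a deep valley would allow the central part of $\chi$ to be cut out and translated, which is incompatible with rigidity.

Suppose that $v_z<\zeta_3$, and let $z'=N+1-z$. Eq. (C3) gives $\zeta_3>c^z\zeta_1$. For large $b_3\ge2b_1$, it follows that $z\ge8$ and that errors of size $e^{-cz}$ are bounded by $\zeta_3^{\,c}$, with a smaller $c$.

Let $\ell=\lfloor z/2\rfloor$. For $z<x<z'$, define $\hat\chi_x$ by evaluating $\chi_x$ with all spins outside $[x-\ell,x+\ell]$ set to $\sigma=1$. For other $x$, set $\hat\chi_x=0$.

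Restricting $\chi$ to $z<x<z'$ creates an error in $B\chi$ only through hops across the two cuts. By symmetry and Eq. (C3), this error is at most $C(u_z+u_{z+1})\le N^C\zeta_3^{\,c}$. By Eq. (C1), freezing the distant spins changes the function by at most $N^Ce^{-cz}$. Hence

$$\|B\hat\chi\|_\infty\le\eta,\qquad \eta=N^C(\Delta+\zeta_3^{\,c}),$$

and we may assume $\eta\le1$.

Let $\xi$ be $\hat\chi$ translated two sites to the left, in both the marker and the spins. All spins that enter $B\hat\chi$ and $B\xi$ lie within $[1,N]$, so translation invariance gives $\|B\xi\|_\infty\le\eta$. Therefore $\langle\xi,B\xi\rangle\le N^C\eta$.

Let $[p,q]$ be the maximal interval containing $x_2$ on which $v_x\ge\zeta_2$. For $b_3-b_2$ large, Eq. (C3) gives $z<p$ and $q+2<z'$.

Define $n_x=\pi(\chi_x)$. For $x\in[p,q]$, the windows on which $\xi_x$ and $\hat\chi_{x+2}$ depend are at distance at least $z/2-1$ from the ends. The $2\times2$ transfer matrix is strictly positive, so the laws of these two windows differ by at most $Ce^{-cz}$ in total variation. Thus

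$$|\pi(\xi_x)-n_{x+2}|\le N^Ce^{-cz}.$$

Applying Eq. (C4) to $\xi$ on $[p,q]$ now yields a number $\kappa$ with

$$|n_{x+2}-\kappa n_x|\le\varepsilon\quad(p\le x\le q),\qquad \varepsilon=N^C\zeta_2^{-1}\eta^{1/2}.$$

If $\kappa\le1$, then $n_{x+2}\le n_x+\varepsilon$ throughout the interval. If $\kappa>1$, then $n_x\le n_{x+2}+\varepsilon$. In either case,

$$n_{x_2}\le\max(n_p,n_{p+1},n_{q+1},n_{q+2})+N\varepsilon .$$

By maximality of the interval, $v_{p-1}$ and $v_{q+1}$ are below $\zeta_2$. Eq. (C3) therefore bounds the maximum by $N^C\zeta_2^{\,c}$, and

$$\zeta_1\le n_{x_2}\le N^C\zeta_2^{\,c}+N^C\zeta_2^{-1}(\zeta_4+\zeta_3^{\,c})^{1/2}.$$

Given $b_1$, choose $b_2$ so that the first term on the right is below $\zeta_1/2$. Then choose $b_3$ and $b_4$ so that the second is also below $\zeta_1/2$. This contradiction proves the claim.

### 4. Completion of the Proof

Let $I$ be the smallest interval containing the heavy sites with $x\le(N+1)/2$, and let $I^*$ be its union with its mirror image. These sets may be empty. By the previous step, $v_x\ge\zeta_3$ on $I$.

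Outside $I^*$, Eqs. (C2) and (C3) give $|\psi|,|\theta|\le N^C\zeta_1^{\,c}$. On $I$, apply Eq. (C4) to $\psi$ and to $\theta$. Both $\langle\psi,B\psi\rangle$ and $\langle\theta,B\theta\rangle$ are at most $C\Delta$. By reflection invariance, the same values of $\kappa$ work on the mirror image of $I$.

Each of $\psi$ and $\theta$ therefore lies within

$$N^C\zeta_1^{\,c}+N^C\zeta_3^{-1}\zeta_4^{1/2}$$

of a multiple of the single vector $\chi\mathbf 1_{I^*}$. Choose $b_1$ at the outset so that the first term is below $\sqrt\gamma/4$. Increase $b_4$ at the end so that the second is also below $\sqrt\gamma/4$.

Two orthogonal vectors of norm at least $\sqrt\gamma$ cannot both lie within $\sqrt\gamma/2$ of one line. Hence the assumption $\Delta\le\zeta_4$ is false, and $\Delta>N^{-b_4}$. ∎
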